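\documentclass{amsart}

\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\SO}{\operatorname{SO}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Flatness of symmetric nonlocal minimal cones]
{Flatness of symmetric nonlocal minimal cones \\ up to dimension six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every $s\in(0,1)$ and $3\le n\le 6$, a stable $s$-minimal
cone in $\R^n$ which is invariant under $\SO(k)\times\SO(n-k)$ is a half-space.
The bound $n\le 6$ is optimal. In $\R^4$, any continuous symmetry is enough.
Under the symmetry $\SO(k)\times\SO(n-k)$ we deduce that nonlocal minimal
surfaces are smooth up to dimension six, and we obtain theorems of Bernstein
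and De Giorgi type up to dimension seven.
\end{abstract}

\maketitle

Let $s\in(0,1)$, $\Omega\subseteq\R^n$ and $W(t):=(1-t^2)^2/4$. For
$u:\R^n\to[-1,1]$ we consider the energy
$$\EE(u;\Omega):=\frac12\iint_{\R^{2n}\setminus(\CC\Omega)^2}
\frac{|u(x)-u(y)|^2}{|x-y|^{n+s}}\,dx\,dy+\int_\Omega W(u)\,dx,$$
where $\CC\Omega:=\R^n\setminus\Omega$. This is the model of~\cite{SV1}, in which
our exponent $s$ is written $2s$. For a set $E\subseteq\R^n$ we also consider the
fractional perimeter
$$\Per_s(E;\Omega):=\frac12\iint_{\R^{2n}\setminus(\CC\Omega)^2}
\frac{|\chi_E(x)-\chi_E(y)|}{|x-y|^{n+s}}\,dx\,dy.$$
A function or a set is a minimizer in $\Omega$ if its energy in each bounded open
set compactly contained in $\Omega$ is finite and cannot be lowered by changing it
there. Sets are identified up to null sets. A set is trivial if it is
$\varnothing$ or $\R^n$.

The two functionals describe the same interface at different scales. Seen from far
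away, a minimizer of $\EE$ is close to $\chi_E-\chi_{\CC E}$, where $E$ minimizes
$\Per_s$, see~\cite{SV2}. The density estimates of~\cite{SV1} make this
convergence uniform away from $\partial E$. In turn, the singularities of
$\partial E$ and its behavior at infinity are described by cones,
see~\cite{CRS}. Thus the regularity of the interfaces and the one-dimensional
symmetry of the phase transitions both come down to deciding in which dimensions
these cones are flat.

We call $E$ a regular cone if $E$ is open, $tE=E$ for all $t>0$, and
$\Sigma:=\partial E\setminus\{0\}$ is a nonempty smooth hypersurface with $E$ on
one side. We denote by $\nu$ its exterior normal, we set
$\Gamma:=\Sigma\cap S^{n-1}$, and we write $dx$, $dy$ for the surface measures on
$\Sigma$ and $\Gamma$. Let
$$c^2(x):=\int_\Sigma\frac{1-\nu(x)\cdot\nu(y)}{|x-y|^{n+s}}\,dy.$$
We say that a regular cone is stable if
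$$\mathrm{P.V.}\int_{\R^n}\frac{\chi_{\CC E}(y)-\chi_E(y)}{|x-y|^{n+s}}\,dy=0
\qquad\mbox{for all }x\in\Sigma$$
and, for every Lipschitz function $\varphi$ with compact support in $\Sigma$,
\begin{equation}\label{stab}
Q(\varphi):=\frac12\int_\Sigma\int_\Sigma
\frac{|\varphi(x)-\varphi(y)|^2}{|x-y|^{n+s}}\,dx\,dy
-\int_\Sigma c^2\varphi^2\,dx\ \ge\ 0.
\end{equation}
The form $Q$ is, up to a constant, the second variation of $\Per_s$, see
\cite{DPW,FFMMM}. In particular, regular cones which minimize $\Per_s$ are stable.

Minimizing cones in the plane are flat for every $s$, see~\cite{SV3}. In higher
dimension, the flatness theorems in the literature concern the two ends of the
interval $(0,1)$. For $s$ close to $1$, they cover minimizing cones with
$n\le7$ \cite{CV}, and stable cones with $n=3$ \cite{CCS}, $n=4$ \cite{CDSV} and
$3\le n\le7$ \cite{DSTV}. For $s$ close to $0$, the case $n=3$ is treated
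in~\cite{Ts}.

In the other direction, the known singular examples are Lawson cones
$\{|x''|<\alpha|x'|\}\subset\R^k\times\R^{n-k}$, whose nonlocal version was
introduced in~\cite{DPW}. The Simons cone in $\R^8$ is a minimizer for every
$s$ \cite{PW}, and a Lawson cone in $\R^7$ is a minimizer for small
$s$ \cite{Pa}. Gui, Qian, Wei and Zhao~\cite{GQWZ} have recently determined which
Lawson cones are stable. They are all unstable if $3\le n\le6$, and they are all
stable if $n=7$ and $s$ is small. This suggests that six is the largest dimension
in which flatness holds for every $s$. We prove this for all cones which have the
symmetries of a Lawson cone.

\begin{thm}\label{T1}
Let $s\in(0,1)$, $3\le n\le6$ and $n=k+l$ with $k,l\ge1$. Let
$E\subset\R^k\times\R^l$ be a stable regular cone which is invariant under
$\SO(k)\times\SO(l)$. Then $E$ is a half-space.
\end{thm}

When $l=1$, this is the case of axial symmetry. When $k,l\ge2$, no half-space is
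invariant, so there is no such cone at all. The number of components of $\Gamma$
is arbitrary. By~\cite{GQWZ}, the statement is false for $n=7$ and small $s$, for
each choice of $k$ and $l$.

Much less symmetry is often enough. In the next result the cone may depend in an
arbitrary way on the variables which are not rotated.

\begin{thm}\label{T2}
Let $s\in(0,1)$, $3\le n\le6$, and let $E\subset\R^n$ be a stable regular cone.
Assume one of the following:
\begin{itemize}
\item[(a)] $E$ is invariant under the rotations of the first $k$ variables, and
\begin{equation}\label{range}
n-2-s\le2\sqrt{k-1};
\end{equation}
\item[(b)] $n=4$ and $E$ is invariant under infinitely many orthogonal maps.
\end{itemize}
Then $E$ is a half-space.
\end{thm}

Condition~\eqref{range} holds for every $s$ when $k=n-1$ and when $(n,k)=(4,2)$.
It also holds when $(n,k)=(5,3)$ and $s\ge3-2\sqrt2$, and when $(n,k)=(6,4)$ and
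$s\ge4-2\sqrt3$.

Theorem~\ref{T1} has the following consequences for minimizers that are not cones.
Here $G:=\SO(k)\times\SO(l)$, with $k,l\ge1$ and $d:=k+l\le6$, acts on the first
$d$ variables.

\begin{thm}\label{T3}
Let $s\in(0,1)$ and let $E$ be a $G$-invariant set.
\begin{itemize}
\item[(i)] If $E\subseteq\R^d$ minimizes $\Per_s$ in an open set $\Omega$, then
$\partial E\cap\Omega$ is smooth. If $\Omega=\R^d$, then $E$ is trivial or a
half-space.
\item[(ii)] If $E\subseteq\R^{d+1}$ minimizes $\Per_s$ in $\R^{d+1}$ and
$E+te_{d+1}\subseteq E$ for all $t>0$, then $E$ is trivial or a half-space.
\end{itemize}
\end{thm}

\begin{thm}\label{T4}
Let $s\in(0,1)$ and let $u$ be a $G$-invariant minimizer of $\EE$ in $\R^n$.
Assume that either $n=d$, or $n=d+1$ and $u$ is nondecreasing in $x_n$. Then $u$
depends on only one Euclidean variable.
\end{thm}

The bound $d\le6$ in Theorem~\ref{T3}(i) is optimal, by~\cite{Pa}. We stress that
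we do not settle the problem without symmetry: our results say nothing about cones
in $\R^4$, $\R^5$ or $\R^6$ whose symmetry group is finite.

The proof does not use an identity of Simons type. We test~\eqref{stab} with
$|M\nu|$ times a power of $|x|$, for a suitable matrix $M$, and we write the kernel
as a superposition of Gaussians. At each Gaussian scale, the symmetry forces
$M\nu$ to turn by a definite amount along the orbits. We then compare this amount
with the cost of the radial weight, which is a ratio of Bessel functions. This
reduces all the cases to one inequality in one variable, proved in the appendix.

Several ingredients come from earlier work. Testing stability with the length of
a vector of Jacobi fields goes back to Sternberg and Zumbrun~\cite{SZ}.
Derivatives in the radial variables of a symmetric solution were used by Cabr\'e
and Ros-Oton~\cite{CR}, and by Fern\'andez-Real and Ros-Oton~\cite{FR} for
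axially symmetric cones in the thin one-phase problem. The reduction to $\Gamma$
by the critical Hardy weight is used in~\cite{DPW,CCS,Ts}. The closest work
is~\cite{GQWZ}, where Bessel functions also appear. There the instability of the
Lawson cones is obtained from a series expansion at the stationary aperture. Our
argument needs no information on the apertures, and it gives in particular a short
proof of that part of~\cite{GQWZ}.
\bigskip

We now turn to the proofs. Throughout, we set
$$\beta:=\frac{n-2-s}2,\qquad q:=\frac{n+s}2,\qquad
K_\mu(\kappa):=\int_0^\infty\cosh(\mu\tau)\,e^{-\kappa\cosh\tau}\,d\tau,$$
so that $K_\mu$ is the modified Bessel function of the second kind. Since the
equation of a stable cone is invariant under translations, the components of $\nu$
are Jacobi fields (see \cite{DPW}, and also~\cite{Ts}):
\begin{equation}\label{jac}
\mathrm{P.V.}\int_\Sigma\frac{\nu(x)-\nu(y)}{|x-y|^{n+s}}\,dy=c^2(x)\,\nu(x)
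\qquad\mbox{for all }x\in\Sigma.
\end{equation}
We will also use the following remark on regular cones:
\begin{equation}\label{cyl}
\mbox{if $\nu\cdot e\equiv0$ for some $e\ne0$, then $E$ is a half-space.}
\end{equation}
Indeed, in this case $\partial_e\chi_E=0$ in $\R^n\setminus\{0\}$, and hence in
$\R^n$. So $E$ near $0$ is a translate of $E$ near $e$. Therefore the cone is
smooth at its vertex, and it coincides with its tangent half-space there.

The first step is the following form of the stability inequality, which requires
no symmetry.

\begin{lemma}\label{Lstab}
Let $n\ge3$, let $E$ be a stable regular cone, let $M$ be an $n\times n$ matrix,
and set $\psi:=M\nu$. Then
\begin{equation}\label{main}
\int_\Gamma\int_\Gamma\int_0^\infty\kappa^{q-1}e^{\kappa x\cdot y}
\Big[K_\beta(\kappa)\,\psi(x)\cdot\psi(y)-K_0(\kappa)\,|\psi(x)||\psi(y)|\Big]
\,d\kappa\,dx\,dy\ \ge\ 0,
\end{equation}
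and the integral converges absolutely.
\end{lemma}

\begin{proof}
We mark with a prime the functions evaluated at $y$, and we set
$$D:=|\psi||\psi'|-\psi\cdot\psi',\qquad\mbox{so that}\qquad
0\le D\le\tfrac12|\psi-\psi'|^2.$$
Let $\zeta$ be smooth and compactly supported in $\Sigma$. We apply $M$
to~\eqref{jac}, take the scalar product with $\zeta^2\psi$, integrate and
symmetrize. This gives
$$\int_\Sigma c^2|\psi|^2\zeta^2\,dx=\frac12\int_\Sigma\int_\Sigma
\frac{(\psi-\psi')\cdot(\zeta^2\psi-\zeta'^2\psi')}{|x-y|^{n+s}}\,dx\,dy.$$
Moreover,
$$\big(|\psi|\zeta-|\psi'|\zeta'\big)^2
-(\psi-\psi')\cdot(\zeta^2\psi-\zeta'^2\psi')
=\psi\cdot\psi'\,(\zeta-\zeta')^2-2D\,\zeta\zeta'.$$
Hence, by~\eqref{stab},
\begin{equation}\label{QZ}
0\le Q(|\psi|\zeta)=\int_\Sigma\int_\Sigma
\frac{\frac12\,\psi\cdot\psi'\,(\zeta-\zeta')^2-D\,\zeta\zeta'}{|x-y|^{n+s}}
\,dx\,dy.
\end{equation}

Now we fix a nonnegative $\eta\in C^\infty_0(\R)$ with $\int\eta^2=1$. For
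$R\ge1$ we set
$$\eta_R(a):=R^{-1/2}\eta(a/R),\qquad
\theta_R(\tau):=\int_\R\eta_R(a)\,\eta_R(a+\tau)\,da.$$
Since $1-\theta_R(\tau)=\frac12\int(\eta_R(a+\tau)-\eta_R(a))^2\,da$, we have
$$0\le1-\theta_R(\tau)\le\min\{1,\,C\tau^2/R^2\}.$$
We take $\zeta(x):=|x|^{-\beta}\eta_R(\log|x|)$ in~\eqref{QZ}, and we write the two
points of $\Sigma$ as $e^{a+\tau}x$ and $e^ay$, with $x,y\in\Gamma$. As
$n-1-q=\beta$, the product of the kernel and of the two area elements is
$$e^{\beta(2a+\tau)}\,P\,da\,d\tau\,dx\,dy,\qquad\mbox{where}\qquad
P:=(2\cosh\tau-2x\cdot y)^{-q}.$$
The function $\psi$ is homogeneous of degree zero. Thus, integrating in $a$,
\begin{equation}\label{QR}
\int_\Gamma\int_\Gamma\int_\R\Big[\psi\cdot\psi'\big(\cosh(\beta\tau)
-\theta_R(\tau)\big)-D\,\theta_R(\tau)\Big]P\,d\tau\,dx\,dy\ \ge\ 0.
\end{equation}

We have $2\cosh\tau-2x\cdot y=4\sinh^2(\tau/2)+|x-y|^2$. So, for $|\tau|\le1$, both
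terms in the integrand of~\eqref{QR} are bounded by
$C(\tau^2+|x-y|^2)^{1-q}$. This is integrable, because $\Gamma\times\R$ has
dimension $n-1>2q-2$. For $|\tau|\ge1$ they are bounded by
$Ce^{(\beta-q)|\tau|}=Ce^{-(1+s)|\tau|}$. Both bounds are independent of $R$, and we
may replace $\theta_R$ by $1$ in~\eqref{QR} by dominated convergence.

Finally, $P$ is a positive constant times
$\int_0^\infty\kappa^{q-1}e^{-\kappa(\cosh\tau-x\cdot y)}\,d\kappa$. We insert this
formula in each of the two terms and integrate in $\tau$. The bracket becomes twice
$(K_\beta-K_0)\,\psi\cdot\psi'-K_0D$, which is the bracket in~\eqref{main}.
Absolute convergence follows from the bounds above and Tonelli's theorem.
\end{proof}

Suppose now that $E$ is invariant under a compact group $\mathcal G$ of rotations
that commute with $M$. Then $\psi(gy)=g\psi(y)$ for $g\in\mathcal G$. Given
$x,y\in\Gamma$ and $\kappa>0$, we define
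$$\Phi(\kappa):=\int_{\mathcal G}e^{\kappa\,x\cdot gy}\,dg,\qquad
\Ex f:=\frac1{\Phi(\kappa)}\int_{\mathcal G}f(g)\,e^{\kappa\,x\cdot gy}\,dg,$$
where $dg$ is the Haar probability measure. Since $1+x\cdot gy\ge0$,
\begin{equation}\label{mono}
e^\kappa\,\Phi(\kappa)\mbox{ is positive and nondecreasing in }\kappa.
\end{equation}
Replacing $y$ by $gy$ in~\eqref{main} and averaging in $g$, we obtain
\begin{equation}\label{aver}
\int_\Gamma\int_\Gamma\int_0^\infty\kappa^{q-1}\Phi
\Big[K_\beta\,\Ex\big(\psi(x)\cdot g\psi(y)\big)-K_0\,|\psi(x)||\psi(y)|\Big]
\,d\kappa\,dx\,dy\ \ge\ 0.
\end{equation}

We need an upper bound for the mean value in~\eqref{aver}. For $z\ge0$, let
$$h(z):=\frac{2z}{1+\sqrt{1+4z^2}}.$$
This is the inverse of the convex increasing function $\xi\mapsto\xi/(1-\xi^2)$ on
$[0,1)$. So $h$ is concave and increasing, and
\begin{equation}\label{inv}
\mbox{if $\xi\in[0,1)$ and $\xi\le z(1-\xi^2)$, then $\xi\le h(z)$.}
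\end{equation}
We define
\begin{gather*}
\varrho_1(\kappa):=h(\kappa),\qquad
\varrho_2(\kappa):=\coth\kappa-\frac1\kappa,\\
\varrho_m(\kappa):=\min\Big\{h\Big(\frac\kappa m\Big),\,\frac\kappa{m+1}\Big\}
\quad\mbox{for }m=3,4.
\end{gather*}

\begin{lemma}\label{Lturn}
Let $E$ be a regular cone which is invariant under $\mathcal G$. The inequality
\begin{equation}\label{turn}
\big|\Ex\big(\psi(x)\cdot g\psi(y)\big)\big|\le
\varrho_m(\kappa)\,|\psi(x)||\psi(y)|
\end{equation}
holds for all $x,y\in\Gamma$ and $\kappa>0$ in each of the following cases.
\begin{itemize}
\item[(A)] $m\in\{1,2,3,4\}$, the group $\mathcal G=\SO(m+1)$ acts on the first
$m+1$ variables, and $M$ is the orthogonal projection onto these variables.
\item[(B)] $m=n-2\in\{3,4\}$, $\mathcal G=\SO(k)\times\SO(l)$ with $k,l\ge2$ and
$k+l=n$, and $M(x',x''):=\big((k-1)x',(l-1)x''\big)$.
\item[(C)] $m=1$, $\R^n=\mathbb C^2$, $M(z_1,z_2):=(z_1,0)$, and $\mathcal G$
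consists of the maps $g_t(z_1,z_2):=(e^{it}z_1,e^{i\varepsilon t}z_2)$, where
$\varepsilon\in[0,1]$ is a fixed rational number.
\end{itemize}
\end{lemma}

\begin{proof}
For $k\ge2$ and $z\ge0$, let $\langle\cdot\rangle$ be the mean with respect to the
probability measure on $(-1,1)$ proportional to $e^{zv}(1-v^2)^{(k-3)/2}\,dv$. For
$z=0$ this is the distribution of a coordinate on $S^{k-1}$. We set
$r_k(z):=\langle v\rangle$. Then $r_k(0)=0$, and $r_k$ is increasing because $r_k'$
is a variance. Also, $r_3=\varrho_2$ by direct computation. An integration by parts
gives
$$(k-1)\,r_k(z)=z\,\big(1-\langle v^2\rangle\big).$$
We have $\langle v^2\rangle\ge r_k(z)^2$. We also have $\langle v^2\rangle\ge1/k$,
since equality holds at $z=0$ and the even part $\cosh(zv)$ of the weight increases
with $v^2$. Recalling~\eqref{inv}, we find
\begin{equation}\label{amos}
r_k(z)\le h\Big(\frac z{k-1}\Big)\qquad\mbox{and}\qquad r_k(z)\le\frac zk.
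\end{equation}
These are classical bounds for ratios of Bessel functions, see~\cite{Am}. They
show that $r_{m+1}\le\varrho_m$ for $m=1,2,3,4$.
\smallskip

{\it Case (A).} Write $x=(x',x'')$ with $x'\in\R^{m+1}$. If $x'=0$, then $\psi(x)$
is fixed by $\mathcal G$, so it vanishes. Hence we may assume that $x'\ne0$ and
$y'\ne0$. As $\nu$ is orthogonal to the orbits, $\psi(x)$ is parallel to $(x',0)$
and $\psi(y)$ is parallel to $(y',0)$. With $v:=x'\cdot gy'/(|x'||y'|)$, we get
$$x\cdot gy=|x'||y'|\,v+x''\cdot y''\qquad\mbox{and}\qquad
\psi(x)\cdot g\psi(y)=\pm|\psi(x)||\psi(y)|\,v,$$
where the sign does not depend on $g$. Since
$\Ex v=r_{m+1}(\kappa|x'||y'|)\le r_{m+1}(\kappa)$, the claim follows.
\smallskip

{\it Case (B).} Let $x=(x',x'')\in\Gamma$. As above, the two components of $\nu(x)$
are multiples of $x'$ and $x''$ respectively. Since $\nu(x)$ is a unit vector
orthogonal to $x$, neither $x'$ nor $x''$ vanishes, and
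$$\nu(x)=\pm\Big(-|x''|\frac{x'}{|x'|},\ |x'|\frac{x''}{|x''|}\Big).$$
We set $m_1:=k-1$ and $m_2:=l-1$, so that $m_1+m_2=m$. We define $U,V>0$ by
$$|x'||y'|=m_1U,\qquad|x''||y''|=m_2V.$$
By the Cauchy--Schwarz inequality,
$$m_1U+m_2V\le1\qquad\mbox{and}\qquad
|\psi(x)||\psi(y)|\ge m_1m_2\,(m_1V+m_2U).$$
The measure defining $\Ex$ is a product over the two factors of $\mathcal G$.
Therefore
$$\big|\Ex\big(\psi(x)\cdot g\psi(y)\big)\big|
=m_1m_2\,\big[m_1V\,r_k(\kappa m_1U)+m_2U\,r_l(\kappa m_2V)\big].$$
So, with $\lambda:=m_1V/(m_1V+m_2U)$, it suffices to show that
\begin{equation}\label{conv}
\lambda\,r_k(\kappa m_1U)+(1-\lambda)\,r_l(\kappa m_2V)\le\varrho_m(\kappa).
\end{equation}
Using the Cauchy--Schwarz inequality once more, we have
$(m_1V+m_2U)(m_1U+m_2V)\ge m^2UV$, and so
$$\lambda U+(1-\lambda)V=\frac{m\,UV}{m_1V+m_2U}\le\frac1m.$$
By the first bound in~\eqref{amos} and the concavity of $h$, the left hand side
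of~\eqref{conv} is at most
$\lambda h(\kappa U)+(1-\lambda)h(\kappa V)\le h(\kappa/m)$. By the second bound
and $m_i/(m_i+1)\le m/(m+1)$, it is also at most
$$\frac{\kappa m}{m+1}\,\big(\lambda U+(1-\lambda)V\big)\le\frac\kappa{m+1}.$$
This proves~\eqref{conv}.
\smallskip

{\it Case (C).} We use the argument of the Cram\'er--Rao inequality. The mean $\Ex$
is now taken over a period of $g_t$, with weight $e^{L(t)}$, where
$$L(t):=\kappa\,x\cdot g_ty
=\kappa\,\big[p_1\cos(t+\alpha_1)+p_2\cos(\varepsilon t+\alpha_2)\big]$$
for some $\alpha_1,\alpha_2\in\R$ and $p_1,p_2\ge0$ with $p_1+p_2\le1$. Let
$$F:=\Ex\big(L'^{\,2}\big)\qquad\mbox{and}\qquad\xi:=\sqrt{F/(1+F)}.$$
Take $\omega\in\{1,\varepsilon\}$ and $\alpha\in\R$, and set
$X:=\Ex\cos(\omega t+\alpha)$. Integrating by parts,
$\omega X=-\Ex\big(L'\sin(\omega t+\alpha)\big)$. Hence
$$\omega^2X^2\le F\,\Ex\sin^2(\omega t+\alpha)\le F\,(1-X^2).$$
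Since $\omega^4(1+F)\le\omega^2+F$, this implies
\begin{equation}\label{CR}
\omega^2\,\big|\Ex\cos(\omega t+\alpha)\big|\le\xi.
\end{equation}
Another integration by parts and~\eqref{CR} give
$$\frac{\xi^2}{1-\xi^2}=F=-\Ex L''\le\kappa\,(p_1+p_2)\,\xi\le\kappa\xi.$$
Thus $\xi\le h(\kappa)$, by~\eqref{inv}. Finally,
$\psi(x)\cdot g_t\psi(y)=|\psi(x)||\psi(y)|\cos(t+\alpha)$ for some $\alpha$, and
\eqref{turn} follows from~\eqref{CR} with $\omega=1$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T1} and~\ref{T2}]
We first claim that
\begin{equation}\label{claim}
\begin{split}
&\mbox{if $E$ is stable, one of the cases of Lemma~\ref{Lturn} occurs, $\beta^2\le m$,}\\
&\mbox{$n\ge5$ when $m\in\{2,3\}$, and $n=6$ when $m=4$, then $M\nu\equiv0$.}
\end{split}
\end{equation}
Indeed, \eqref{aver} and~\eqref{turn} give
$$\int_\Gamma\int_\Gamma|\psi(x)||\psi(y)|
\left(\int_0^\infty\kappa^{q-1}\,\Phi\,\big[K_\beta\,\varrho_m-K_0\big]\,d\kappa
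\right)dx\,dy\ \ge\ 0.$$
Since $q>n/2$ and~\eqref{mono} holds, Lemma~\ref{Lbes} in the appendix shows that
the inner integral is strictly negative for all $x$ and $y$. Hence $\psi\equiv0$,
and~\eqref{claim} is proved.

To prove Theorem~\ref{T2}(a), let $m$ be the least integer with $m\ge\beta^2$.
Then $m=1$ if $n\le4$, $m\in\{2,3\}$ if $n=5$, and $m\in\{3,4\}$ if $n=6$.
Condition~\eqref{range} says that $\beta^2\le k-1$, so $m+1\le k$. Thus we are in
case (A). By~\eqref{claim} we have $\nu\cdot e_1\equiv0$, and $E$ is a half-space
by~\eqref{cyl}.

In Theorem~\ref{T2}(b), the symmetry group of $E$ is an infinite closed subgroup of
$\operatorname{O}(4)$, so it contains a circle. In suitable orthonormal coordinates,
this circle acts as in case (C): we call $z_1$ the plane which turns faster, and we
orient the two planes conveniently. Since $\beta<1$, we conclude again
by~\eqref{claim} and~\eqref{cyl}.

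Now we prove Theorem~\ref{T1}. We may assume that $k\ge l$. As $n\le6$,
$$\beta^2<\frac{(n-2)^2}4\le n-2.$$
If $l=1$, then $k-1=n-2$, so Theorem~\ref{T2}(a) applies. It also applies if $n=4$
and $k=l=2$. In the remaining cases we have $n\in\{5,6\}$ and $k,l\ge2$, so we are
in case (B). Here $M$ is invertible, and~\eqref{claim} gives $\nu\equiv0$. Hence no
such cone exists.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
We use the following facts on minimizers of $\Per_s$, from~\cite{CRS}. The blow-ups
at a boundary point converge along a subsequence to a nontrivial minimizing cone,
called a tangent cone. If a tangent cone is a half-space, then the boundary is
$C^{1,\alpha}$ near the point, and hence smooth by~\cite{BFV}. A cylinder
$F\times\R$ is a minimizer if and only if $F$ is. A tangent cone to a cone at a point
$x\ne0$ is invariant under the translations along $x$. Moreover, the blow-downs of a
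nontrivial minimizer in the whole space converge along a subsequence to a nontrivial
minimizing cone. If this cone is a half-space, then so is the minimizer, by the
monotonicity formula (see also~\cite{FV}).

If a minimizer is $G$-invariant, each tangent cone at $x$ is invariant under the
stabilizer of $x$. It is also invariant under the translations tangent to the orbit
of $x$. Indeed, let $e^{tX}$ be a one-parameter subgroup of $G$. The blow-up at scale
$r$ is invariant under the map $y\mapsto e^{rtX}y+(e^{rtX}x-x)/r$, and this map tends
to $y\mapsto y+tXx$ as $r\to0$.

We first show that, for all $k,l\ge1$ with $k+l\le6$,
\begin{equation}\label{cones}
\mbox{every nontrivial $G$-invariant minimizing cone $C\subset\R^{k+l}$ is a
half-space.}
\end{equation}
For $k=l=1$ this is the main result of~\cite{SV3}. Otherwise, let $T$ be a tangent
cone at $x=(x',x'')\in\partial C\setminus\{0\}$. If $x'\ne0$ and $x''\ne0$, then $T$
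is invariant under the translations of a hyperplane, so it is a half-space. If, say,
$x''=0$, then $T=\R^k\times T'$, where $T'\subset\R^l$ is a nontrivial
$\SO(l)$-invariant cone. This forces $l=1$, and $T$ is again a half-space. Thus $C$
is a regular cone. It is stable, and~\eqref{cones} follows from Theorem~\ref{T1}.

To prove (i), let $T$ be a tangent cone at $x\in\partial E\cap\Omega$. We split off
the directions tangent to the orbit of $x$, and call $T'$ the minimizing cone that
remains. There are three possibilities:
\begin{itemize}
\item if $x'=0$ and $x''=0$, then $T'$ is a $G$-invariant cone in $\R^d$;
\item if only one of them vanishes, say $x''=0$, then $T'$ is an $\SO(l)$-invariant
cone in $\R\times\R^l$;
\item if neither vanishes, then $T'$ is a cone in $\R^2$.
\end{itemize}
In each case $T'$ is a half-space by~\eqref{cones}, so $\partial E$ is smooth near
$x$. If $\Omega=\R^d$ and $E$ is nontrivial, we apply~\eqref{cones} to a blow-down of
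$E$ and find that $E$ is a half-space.

To prove (ii), suppose that $E$ is nontrivial and let $C$ be a blow-down of $E$. This
is a $G$-invariant minimizing cone, monotone in the direction $e_{d+1}$. At a point
$x=(x',x'',x_{d+1})\in\partial C\setminus\{0\}$, we split off from a tangent cone
both the directions of the orbit and the direction of $x$. What remains falls into
one of the three cases above. Hence $C$ is a regular cone, and it is stable.

The function $w:=-\nu\cdot e_{d+1}$ is nonnegative on $\partial C\setminus\{0\}$.
By~\eqref{jac}, a nonnegative linear combination of the components of $\nu$ which
vanishes at one point vanishes identically. So either $w\equiv0$, and $C$ is a
half-space by~\eqref{cyl}, or $w>0$. In the second case, let $\lambda_i$ be the
maximum of $\nu_i/w$ on the compact set $\Gamma$. Then $\lambda_iw-\nu_i$ is
nonnegative and vanishes somewhere, so it is identically zero. Thus the unit vector
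$\nu$ is a positive multiple of a fixed vector, and $C$ is again a half-space.
Therefore $E$ is a half-space.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
The function $u$ is a continuous solution of the fractional Allen--Cahn equation. We
may assume that it is not constant, so that $|u(x_0)|<1$ for some $x_0$.

Let $R_j\to+\infty$. By~\cite{SV2}, along a subsequence the functions $u(R_jx)$
converge in $L^1_{\rm loc}(\R^n)$ to $\chi_E-\chi_{\CC E}$, where $E$ minimizes
$\Per_s$ in $\R^n$. The density estimate in Theorem~1 of~\cite{SV1}, applied to $u$
and to $-u$, shows that $0\in\partial E$ and that the convergence is locally uniform
outside $\partial E$. The set $E$ is $G$-invariant, and it is monotone in the last
variable when $n=d+1$. By Theorem~\ref{T3}, it is a half-space.

The sequence $R_j$ was arbitrary. Hence, for each $\theta\in(0,1)$, there are unit
vectors $\omega_R$ and numbers $a_R\to0$ such that, for large $R$,
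$$u<-\theta\ \mbox{ in }B_R\cap\{x\cdot\omega_R\le-a_RR\}\quad\mbox{and}\quad
u>\theta\ \mbox{ in }B_R\cap\{x\cdot\omega_R\ge a_RR\}.$$
Entire solutions with this property depend on only one variable, by the theorem of
Dipierro, Serra and Valdinoci on asymptotically flat solutions~\cite{DSV}.
\end{proof}

\section*{Appendix -- An inequality for Bessel functions}

We prove here the inequality used in~\eqref{claim}. The only properties of $K_\mu$
that we need are its integral representation and the differential equation for
$K_0$. In this appendix, $\beta$ and $q$ are free parameters.

\begin{lemma}\label{LK}
Let $m\in\{1,2,3,4\}$ and $0\le\beta\le\sqrt m$. Then, for every $\kappa>0$,
\begin{equation}\label{K1}
K_1(\kappa)\le\Big(1+\frac1{2\kappa}\Big)K_0(\kappa)
\end{equation}
and
\begin{equation}\label{Kb}
K_\beta(\kappa)\le Y_m(\kappa)\,K_0(\kappa),\qquad\mbox{where}\qquad
Y_m(\kappa):=1+\frac m{2\kappa}+\frac m{4\kappa^2}.
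\end{equation}
\end{lemma}

\begin{proof}
We have $\cosh\tau-1=\tanh(\tau/2)\sinh\tau$. Integrating by parts,
$$K_1-K_0=\frac1\kappa\int_0^\infty
\frac{e^{-\kappa\cosh\tau}}{2\cosh^2(\tau/2)}\,d\tau\le\frac{K_0}{2\kappa},$$
which is~\eqref{K1}. In the same way, the identity $\cosh(2\tau)-1=2\sinh^2\tau$
gives $K_2-K_0=2K_1/\kappa$. The function $\lambda\mapsto\cosh(\sqrt\lambda\,\tau)$
is convex and increasing on $[0,4]$, so
$$\cosh(\beta\tau)\le1+\frac m4\big(\cosh(2\tau)-1\big).$$
Therefore $K_\beta\le K_0+mK_1/(2\kappa)$, and~\eqref{Kb} follows from~\eqref{K1}.
\end{proof}

\begin{lemma}\label{Llarge}
If $m\in\{2,3,4\}$ and $\kappa\ge1$, then $Y_m(\kappa)\,\varrho_m(\kappa)\le1$.
\end{lemma}

\begin{proof}
Let first $m\in\{3,4\}$. We have
\begin{equation}\label{hrec}
\frac1{h(z)}=\frac1{2z}+\sqrt{1+\frac1{4z^2}}.
\end{equation}
Hence $Y_m(\kappa)\,h(\kappa/m)\le1$ if and only if
$$\Big(1+\frac m{4\kappa^2}\Big)^2\le1+\frac{m^2}{4\kappa^2},
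\qquad\mbox{that is,}\qquad\kappa^2\ge\frac m{4(m-2)}.$$
This is true for $\kappa\ge1$.

For $m=2$, we write $\varrho_2(\kappa)=1-\kappa^{-1}+2/(e^{2\kappa}-1)$ and note that
$$\Big(1-\frac1\kappa\Big)Y_2(\kappa)=1-\frac{\kappa+1}{2\kappa^3}.$$
So the claim is equivalent to
$$e^{2\kappa}-1\ge\frac{4\kappa^3\,Y_2(\kappa)}{\kappa+1}
=4\kappa^2+\frac{2\kappa}{\kappa+1}.$$
This holds because, for $\kappa\ge1$,
\[e^{2\kappa}-1\ge2\kappa+2\kappa^2+\tfrac43\kappa^3+\tfrac23\kappa^4
\ge2\kappa+4\kappa^2.\qedhere\]
\end{proof}

When $\beta>1$, the function $K_\beta\varrho_m-K_0$ is positive near $\kappa=0$.
The weight $\kappa^{q-1}$ makes this region harmless, as we now show.

\begin{lemma}\label{Lbes}
Let $m\in\{1,2,3,4\}$, $0\le\beta\le\sqrt m$ and $q>0$. Assume that $q\ge5/2$ if
$m\in\{2,3\}$, and that $q\ge3$ if $m=4$. Let $\Phi:(0,\infty)\to(0,\infty)$ be such
that $e^\kappa\Phi(\kappa)$ is nondecreasing. Then
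$$J:=\int_0^\infty\kappa^{q-1}\,\Phi(\kappa)\,
\big[K_\beta(\kappa)\,\varrho_m(\kappa)-K_0(\kappa)\big]\,d\kappa\in[-\infty,0).$$
\end{lemma}

\begin{proof}
If $m=1$, then~\eqref{K1} and~\eqref{hrec} give $K_\beta\le K_1<K_0/\varrho_1$. So
the integrand is negative everywhere.

Now let $m\ge2$. We set $q_0:=5/2$ if $m\in\{2,3\}$, and $q_0:=3$ if $m=4$. We also
define
$$p(\kappa):=\kappa\,Y_m(\kappa)-(m+1)=\kappa-\frac{m+2}2+\frac m{4\kappa}.$$
This function is convex, it tends to $+\infty$ at $0$ and at $+\infty$, and
$p(1)=-m/4$. Thus it has two zeros $\kappa_-<1<\kappa_+$, and it is negative exactly
between them.

We have $\varrho_m(\kappa)\le\kappa/(m+1)$; for $m=2$ this is the second bound
in~\eqref{amos}. Hence, by~\eqref{Kb} and Lemma~\ref{Llarge},
$$K_\beta\,\varrho_m-K_0\le\frac{p\,K_0}{m+1}\ \mbox{ in }(0,\kappa_+),\qquad
K_\beta\,\varrho_m-K_0\le0\ \mbox{ in }[\kappa_+,\infty).$$
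The function $w(\kappa):=\kappa^{q-q_0}e^\kappa\Phi(\kappa)$ is positive and
nondecreasing. So $w(\kappa)p(\kappa)\le w(\kappa_-)p(\kappa)$ in $(0,\kappa_+)$.
As $p>0$ in $(\kappa_+,\infty)$, it follows that
\begin{equation}\label{Jb}
\begin{split}
(m+1)\,J&\le w(\kappa_-)\int_0^{\kappa_+}\kappa^{q_0-1}e^{-\kappa}K_0\,p\,d\kappa\\
&\le w(\kappa_-)\Big[I_{q_0+1}-\frac{m+2}2\,I_{q_0}+\frac m4\,I_{q_0-1}\Big],
\end{split}
\end{equation}
where, for $\mu>0$,
$$I_\mu:=\int_0^\infty\kappa^{\mu-1}e^{-\kappa}K_0(\kappa)\,d\kappa.$$

To compare these moments, we multiply the equation $(\kappa K_0')'=\kappa K_0$ by
$\kappa^\mu e^{-\kappa}$ and integrate by parts twice. There are no boundary terms,
since $K_0$ grows only logarithmically at $0$ and $\kappa K_0'$ is bounded. We obtain
$\mu^2I_\mu-(2\mu+1)I_{\mu+1}+I_{\mu+2}=I_{\mu+2}$, that is,
$$\frac{I_{\mu+1}}{I_\mu}=\frac{\mu^2}{2\mu+1}.$$
Therefore the last bracket in~\eqref{Jb}, divided by $I_{q_0}$, equals
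\begin{align*}
\frac{25}{24}-2+\frac89&=-\frac5{72}&&\mbox{if }m=2,\\
\frac{25}{24}-\frac52+\frac43&=-\frac18&&\mbox{if }m=3,\\
\frac97-3+\frac54&=-\frac{13}{28}&&\mbox{if }m=4.
\end{align*}
In all three cases $J<0$.
\end{proof}

\end{document}
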